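# Submodular Dominance by One Derivative

Claude

*Autonomous unpublished manuscript*

**Abstract.** Qiu and Singla showed that a submodular function has at least as large an expectation under a distribution with *Weak Negative Regression* (WNR) as under the product distribution with the same marginals. Earlier proofs make the elements independent one at a time. We give a proof that consists of a single differentiation. Along the straight line from the vector of marginals to the random set, the derivative of the expected multilinear extension is a sum of terms, each non-negative by the definition of WNR. The proof needs no induction, no ordering of the elements, and no closure property of WNR.

## 1 Introduction

Let $U=\{1,\dots,n\}$. We call $f:2^U\to\mathbb R$ *submodular* when $f(A\cup B)+f(A\cap B)\le f(A)+f(B)$ for all $A,B\subseteq U$, and *monotone* when adding elements never lowers its value. Its *multilinear extension* is the polynomial

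$$
F(\mathbf y)\;:=\;\sum_{R\subseteq U} f(R)\prod_{k\in R}y_k\prod_{k\notin R}(1-y_k).
$$

Thus $F(\mathbf 1_S)=f(S)$. For $\mathbf y\in[0,1]^n$ we have $F(\mathbf y)=\mathbb E_{R\sim\mathbf y}[f(R)]$, where $R\sim\mathbf y$ contains each $k$ independently with probability $y_k$. We abbreviate the singleton $\{i\}$ to $i$.

Many algorithms find a point $\mathbf x$ where $F$ is large and round it to a random set with marginals $\mathbf x$. Feasibility usually forces the elements of this set to be dependent, so one wants to know which kinds of dependence lose no value.

### 1.1 Submodular Dominance under Negative Dependence

Both of the following notions are taken from Qiu and Singla [QS22]. Throughout, $\mathcal D$ is a distribution on $2^U$, and $x_i:=\Pr_{S\sim\mathcal D}[i\in S]$.

**Definition 1.1 (Submodular Dominance).** We say that $\mathcal D$ has *Submodular Dominance* when $\mathbb E_{S\sim\mathcal D}[f(S)]\ge F(\mathbf x)$ for all submodular $f:2^U\to\mathbb R$.

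**Definition 1.2 (WNR).** We say that $\mathcal D$ is *WNR* when

$$
\mathbb E_{S\sim\mathcal D}[g(S\setminus i)\mid i\in S]\;\le\;\mathbb E_{S\sim\mathcal D}[g(S\setminus i)\mid i\notin S] \tag{1}
$$

for all monotone $g:2^U\to\mathbb R$ and all $i$ with $0<x_i<1$.

We reprove their main theorem, on which all four of their applications rest.

**Theorem 1.3 ([QS22, Theorem 1.3]).** *Every WNR distribution has Submodular Dominance.*

Here $f$ need not be monotone or non-negative, and the marginals are arbitrary.

### 1.2 Hybrids and Interpolation

**Earlier Proofs.** Christofides and Vaggelatou [CV04] proved the comparison under the stronger hypothesis of Negative Association. Rüschendorf [Rüs04] obtained such comparisons from conditions that test one coordinate against the later ones. The proof in [QS22] is an induction on $n$. It resamples one element, compares the resulting distribution with both $\mathcal D$ and the product distribution, and uses that WNR survives projection. Duppala et al. [DLLSV23] replace one variable at a time in a similar way to compare exponential moments.

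The shortest earlier argument we know is the hybrid argument of [CV04], in the binary form given by Anzai and Hino [AH26, Appendix A.2]. It is stated there for positive and negative association, but it also works for WNR. We compare our proof with it in Section 2.2.

**Our Approach.** We move all coordinates at once along the segment from $\mathbf x$ to $\mathbf 1_S$, and let the chain rule separate the elements.

The tools are classical. Owen [Owe72] differentiated multilinear extensions along a segment to express the Shapley value, and the sign of the second derivatives of $F$ is a basic fact in submodular maximization [CCPV11]. Our interpolation is the noise operator of Boolean analysis [O'D14]. Differentiating along an interpolation is also a standard way to compare Gaussian vectors; see [Mül01, AUV26] for Gaussian comparisons of supermodular and submodular expectations. Our contribution is the observation that, on this segment, the terms of the derivative are instances of (1). We are not aware of an earlier proof of Theorem 1.3 by this route.

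### 1.3 Applications

Since the theorem is unchanged, the new proof can be substituted in every application in [QS22]. Their rounding step for submodular prophet inequalities also uses a decomposition lemma, which they verify by computation. In Section 3 we replace that computation by a two-stage sampling argument. Nothing in Section 3 is needed for Theorem 1.3.

## 2 WNR Implies Submodular Dominance

### 2.1 One Derivative is Sufficient

**Theorem 1.3 (restated).** *Every WNR distribution has Submodular Dominance.*

*Proof.* Let $f$ be submodular. By multilinearity, $\partial_iF(\mathbf y)$ does not depend on $y_i$. On $[0,1]^n$ it is non-increasing in every other coordinate $y_j$, because

$$
\partial_j\partial_iF(\mathbf y)\;=\;\mathbb E\big[f(R\cup\{i,j\})-f(R\cup i)-f(R\cup j)+f(R)\big]\;\le\;0, \tag{2}
$$

where $R\subseteq U\setminus\{i,j\}$ contains each $k$ independently with probability $y_k$.

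Let $S\sim\mathcal D$. For $t\in[0,1]$, put

$$
\mathbf y:=(1-t)\,\mathbf x+t\,\mathbf 1_S \qquad\text{and}\qquad \varphi(t):=\mathbb E[F(\mathbf y)].
$$

The chain rule gives

$$
\begin{aligned}
\varphi'(t)\;&=\;\sum_{i}\mathbb E\big[(\mathbf 1_{i\in S}-x_i)\,\partial_iF(\mathbf y)\big]\\
&=\;\sum_{i:\;0<x_i<1}x_i(1-x_i)\Big(\mathbb E[\partial_iF(\mathbf y)\mid i\in S]-\mathbb E[\partial_iF(\mathbf y)\mid i\notin S]\Big),
\end{aligned} \tag{3}
$$

since $\mathbf 1_{i\in S}-x_i$ equals $1-x_i$ with probability $x_i$ and $-x_i$ otherwise. By the first paragraph, $-\partial_iF(\mathbf y)$ is a monotone function of $S\setminus i$, so (1) makes every term non-negative. Hence

$$
\mathbb E[f(S)]\;=\;\varphi(1)\;\ge\;\varphi(0)\;=\;F(\mathbf x). \qquad\blacksquare
$$

**Remark 2.1.** Suppose that each element $i$ independently keeps its status in $S$ with probability $t$, and is otherwise resampled with marginal $x_i$. Then $\varphi(t)$ is the expected value of $f$ on the resulting set. So the proof also shows that the expectation is monotone along the whole path from the product distribution to $\mathcal D$.

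### 2.2 Comparison with the Hybrid Argument

With $X=\mathbf 1_S$, the hybrid argument has four steps.

1. Introduce a vector $Z$, independent of $X$, with independent coordinates and the same marginals.
2. Order the elements, and telescope over the $n+1$ vectors $(Z_1,\dots,Z_i,X_{i+1},\dots,X_n)$.
3. Rewrite each consecutive difference as a covariance, by expanding in the changed coordinate and averaging out the coordinates of $Z$.
4. Determine the sign of each covariance from submodularity and negative dependence.

The idea of Step 4, which applies negative dependence to the marginal value of one element, is common to the earlier proofs and ours. Steps 1–3 become a single use of the chain rule. The only auxiliary fact is the standard inequality (2) for the polynomial $F$, which already appears in the statement of the theorem.

In contrast to the induction in [QS22], we apply (1) only to $\mathcal D$ itself. We therefore never have to check that another distribution is WNR or that another set function is submodular.

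The hybrid argument does have the advantage of extending to real-valued random variables. That setting lies outside Theorem 1.3, and we do not treat it.

## 3 An Application to Online Rounding

In a submodular prophet inequality, each item $i\in U$ independently realizes one element $ij\in E:=U\times[m]$, with probabilities $p_{ij}$. The objective $f:2^E\to\mathbb R_{\ge0}$ is submodular. We are given a fractional solution $\mathbf x$ with $0\le x_{ij}\le p_{ij}$, and we write $z_i:=\sum_j x_{ij}$. We consider only how to round $\mathbf x$. For computing it, [QS22] relies on Chekuri and Livanos [CL21].

Suppose that a set $A\sim\mathbf z$ of *active* items is revealed online, in an order chosen by an adversary who sees all random outcomes. Let $\pi$ be an online rule that accepts a feasible subset $\pi(A)\subseteq A$ and guarantees, against every such adversary,

$$
\mathbb E[h(\pi(A))]\;\ge\;\gamma\cdot\mathbb E[h(A)] \tag{4}
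$$

for some $\gamma\ge 0$ and all monotone submodular $h:2^U\to\mathbb R_{\ge0}$. Feldman, Svensson, and Zenklusen [FSZ16] show that a $(b,c)$-selectable greedy online contention resolution scheme for a polytope $P$ achieves $\gamma=c$ whenever $\mathbf z\in bP$. They also show that a subsampled version achieves $\gamma=c/4$ for all non-negative submodular $h$.

The algorithm of [QS22], on seeing $ij$, declares $i$ active with probability $x_{ij}/p_{ij}$ and takes $ij$ if $\pi$ accepts $i$. Let $T$ be its output.

**Proposition 3.1 ([QS22, Section 4.3]).** *If $f$ is monotone, then $\mathbb E[f(T)]\ge\gamma F(\mathbf x)$. If (4) holds for all non-negative submodular $h$, then $f$ need not be monotone.*

*Proof.* Ignore items with $z_i=0$, which are never active. We generate the process in two stages. First draw independent labels $u_i$ with $\Pr[u_i=j]=x_{ij}/z_i$. Then independently draw $A\sim\mathbf z$ and let each $i\in A$ realize $iu_i$. Each inactive item draws its realization from its conditional law given inactivity, and these draws serve only as extra randomness for the adversary. Items are independent, and $i$ is active with realization $ij$ with probability $x_{ij}$, so this is the correct law.

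Let $S:=\{iu_i:i\in A\}$. Fix the labels and apply (4) to $h(B):=f(\{iu_i:i\in B\})$. Averaging over the labels gives $\mathbb E[f(T)]\ge\gamma\,\mathbb E[f(S)]$.

The set $S$ has marginals $\mathbf x$, so by Theorem 1.3 it remains to check that it is WNR. Fix $ij$ with $0<x_{ij}<1$, and let $S'$ be the part of $S$ that comes from items other than $i$. Then $S'$ is independent of the event $ij\in S$. Moreover $S'\subseteq S\setminus ij$, with equality when $ij\in S$. Hence every monotone $g$ satisfies

$$
\mathbb E[g(S\setminus ij)\mid ij\in S]\;=\;\mathbb E[g(S')]\;\le\;\mathbb E[g(S\setminus ij)\mid ij\notin S].\qquad\blacksquare
$$

## 4 Conclusion and Open Questions

For any distribution, the gap $\mathbb E[f(S)]-F(\mathbf x)$ is the integral of (3) over $[0,1]$. Submodular Dominance holds under WNR because every term of the integrand is then non-negative.

**Weaker Hypotheses.** The proof needs only the sum in (3) to be non-negative. Are there natural distributions for which this is easier to check than the sign of each term?

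**Matroid Rounding.** Randomized swap rounding is known to have Submodular Dominance [CVZ10]. We do not know whether $\varphi$ is always non-decreasing for its output distribution.
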